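# Radar Time and Sharp Thermal Bounds on the Particles Seen by an Arbitrary Observer in 1+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolby and Gull used radar time to give every observer a particle interpretation, and evaluated the resulting particle content for uniform acceleration. We obtain sharp bounds on it for arbitrary motion with bounded acceleration in 1+1 dimensions. The number of massless fermions in a finite volume lies between the Unruh values for the mean and the root-mean-square acceleration, up to an explicit logarithmic error. Both bounds are optimal. They extend to the spectrum and to curved spacetimes, and require no adiabatic condition. Massive fermions in flat space are shown to have the massless density where the redshifted mass is small, and a negligible density where it is large. This gives corresponding bounds for every mass when the mean acceleration is non-zero.

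**Key Words:** particle creation, fermion, observer, radar time, Unruh effect.

## 1. INTRODUCTION

The radar time formulation of Dolby and Gull [1] assigns a Dirac Sea to each observer, and supplies finite-volume operators which count the particles that the observer sees. In [1] this count was made for uniform acceleration. The Unruh spectrum [3] was recovered, and plots showed that massive particles are concentrated towards the horizon. Here we determine how much of this picture survives for arbitrary motion.

The closest earlier work is that of Dolby, Goodsell and Gull [2], who expressed the massless density in flat space as an integral over the worldline. They asked whether almost constant acceleration gives an almost thermal spectrum, and supported a positive answer with numerical examples. Other treatments of variable acceleration or surface gravity assume slow variation [4, 5], expand in a small modulation [6], or study particular orbits [7]. For moving mirrors, particle numbers have proper-time integral representations [8]. Good, Ievlev and Zholdasbay [9] recently found exact scalar counts for families of mirrors, and an ultrarelativistic law linear in the peak rapidity with a shape-dependent coefficient. We know of no earlier sharp bounds valid for a general trajectory.

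Our main result is that each chirality of the massless field contributes a number $N_V$ of particles and antiparticles to an interval of radar length $L$ satisfying

$$
\frac{\ln 2}{2\pi^2}\left|\int a\,ds\right|-\varepsilon\;\le\; N_V\;\le\;\frac{\ln 2}{2\pi^2}\left(L\int a^2\,ds\right)^{1/2}+\varepsilon .
$$

The integrals of the acceleration $a$ run over the corresponding interval of proper time, and $\varepsilon$ grows only as $\ln L$. The upper bound uses the mechanism of Lorentz's rearrangement inequality [10], and resembles the mean chord inequalities for closed curves [11]. The lower bound is a form of the passivity of thermal states [12]. Both arguments are given in full.

In Section 2 we derive the particle density for any mass. Section 3 states and proves the massless bounds, and Section 4 treats massive particles. Examples are given in Section 5 and a short discussion in Section 6. An appendix contains a resolvent estimate.

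## 2. THE PARTICLE CONTENT OF THE VACUUM

### 2.1. Preliminaries

Let $z_\pm$ be null coordinates on a 1+1 dimensional spacetime. Consider a smooth worldline $z_\pm=\varphi_\pm(s)$, whose proper time $s$ covers the real line. Radar time $\tau$ and signed radar distance $\chi$ are defined by

$$
z_+=\varphi_+(\tau+\chi),\qquad z_-=\varphi_-(\tau-\chi).
$$

We suppose that all $(\tau,\chi)\in\mathbb R^2$ occur. The metric is then $\Omega^2(d\tau^2-d\chi^2)$. Define the *peeling functions* [4]

$$
\kappa_\pm=\varphi_\pm''/\varphi_\pm' ,
$$

and assume that $|\kappa_\pm|\le A$ for some $A>0$. In flat space $\varphi_\pm'=e^{\pm\alpha}$, where $\alpha$ is the rapidity, so that $\kappa_\pm=\pm a$.

We consider two situations, both without an electromagnetic field:

1. $m=0$ in any such spacetime, in the conformal vacuum of $z_\pm$.
2. $m>0$ in flat space, in the Minkowski vacuum.

Rescale spinors to be half-densities on the hypersurface $\Sigma_\tau$ of constant radar time. In flat space this multiplies the two components by $\sqrt{\varphi_-'}$ and $\sqrt{\varphi_+'}$. The state space becomes $L^2(\mathbb R,d\chi)\otimes\mathbb C^2$, and the Hamiltonian of [1] becomes

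$$
H=-i\sigma_3\partial_\chi+M(\chi)\sigma_1,\qquad M=m\Omega . \tag{1}
$$

A one-dimensional Dirac operator with a continuous real potential is essentially self-adjoint on compactly supported smooth functions [13]. The solutions of $Hu=0$ are combinations of $e^{\pm\int M}$ times orthogonal constant spinors, and are not normalisable. Hence $S=\operatorname{sign}H$ satisfies $S^2=1$. The observer's particle and antiparticle projections are $P^\pm=\frac12(1\pm S)$.

Write the density matrix of the vacuum on $\Sigma_\tau$ as $Q=\frac12(1-T)$. Put $x=-z_-$ and $y=z_+$, both increasing functions of $\chi$. For a pair of points $\chi$ and $\chi+\ell$, let $\Delta x=x(\chi+\ell)-x(\chi)$, define $\Delta y$ similarly, and put $w=m\sqrt{\Delta x\,\Delta y}$. The kernel $T(\chi,\chi+\ell)$ has entries

$$
T_{11}=-\frac{i}{\pi}\frac{\sqrt{x'(\chi)x'(\chi+\ell)}}{\Delta x}\,wK_1(w),\qquad
T_{12}=\frac m\pi\sqrt{x'(\chi)y'(\chi+\ell)}\,K_0(w), \tag{2}
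$$

with $T_{22}$ and $T_{21}$ obtained by exchanging $x$ and $y$ and changing the sign of $i$. Principal values are understood. On an inertial slice this is the Fourier transform of $(p\sigma_3+m\sigma_1)/\sqrt{p^2+m^2}$, and the general case follows by boosting. For $m=0$ we have $wK_1=1$ and $T_{12}=0$.

### 2.2. Finite Volume Measurements

Let $\theta_V$ be the projection onto a bounded interval $V$ of $\Sigma_\tau$. Following [1], particles and antiparticles in $V$ are counted using $P^\pm\theta_VP^\pm$. Their expected total number is $N_V=\operatorname{Tr}(\theta_V\mathcal N\theta_V)$, where

$$
\mathcal N=P^+QP^++P^-(1-Q)P^-=\tfrac14\left[(S-T)^2+(1-T^2)\right]. \tag{3}
$$

For an operator $B$ define the row norm

$$
\|B\|_\chi^2=\int\sum_{jk}|B_{jk}(\chi,\chi+\ell)|^2\,d\ell .
$$

The function $h(w)=w^2(K_1^2-K_0^2)$ satisfies $h(0)=1$ and $h'=-2wK_0^2$, and it decays exponentially. Direct differentiation therefore gives

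$$
\sum_{jk}|T_{jk}|^2=-\frac{\partial b}{\partial|\ell|},\qquad
b(\ell)=\frac{h(w)}{\pi^2}\left(\frac{x'(\chi)}{|\Delta x|}+\frac{y'(\chi)}{|\Delta y|}\right). \tag{4}
$$

Write $b_d=b(d)+b(-d)$, and let $b_\infty$ be its limit as $d\to\infty$.

To evaluate the last term of (3), take a bounded piece $J$ of $\Sigma_\tau$ containing $V$ in its interior. Complete it by two horizontal half-lines to a Cauchy surface of the flat $(z_+,z_-)$ plane. On this surface (2) defines an operator whose square is 1, and $b$ tends to zero along the half-lines. By (4), the trace of $\theta_V(1-T\theta_JT)\theta_V$ is the integral over $V$ of the sum of the values of $b$ at the two ends of $J$. Subtracting the contribution of $\Sigma_\tau\setminus J$, again using (4), leaves $\int_Vb_\infty\,d\chi$. Thus

$$
N_V=\int_Vn_m\,d\chi,\qquad n_m(\chi)=\tfrac14\left(\|S-T\|_\chi^2+b_\infty\right). \tag{5}
$$

This formula holds with or without horizons.

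### 2.3. The Massless Case

For $m=0$ the chiralities decouple. Until Section 4 we treat one of them, use $s=\tau\pm\chi$ as the coordinate on $\Sigma_\tau$, and drop the subscript $\pm$. Then $H=i\partial_s$ and

$$
S(s,t)=\frac{-i}{\pi(s-t)},\qquad T(s,t)=R(s,t)\,S(s,t),\qquad
R(s,t)=\frac{(s-t)\sqrt{\varphi'(s)\varphi'(t)}}{\varphi(s)-\varphi(t)} . \tag{6}
$$

For one chirality, Taylor expansion gives $\pi^2b_d=2/d+o(1)$ as $d\to0$. Equation (4) then implies $\pi^2b_\infty=\int(1-R^2)(s-t)^{-2}dt$. Since $(1-R)^2+(1-R^2)=2(1-R)$, equation (5) becomes

$$
N_V=\frac1{2\pi^2}\int_Vds\int_{\mathbb R}dt\,\frac{1-R(s,t)}{(s-t)^2}. \tag{7}
$$

In flat space this is the formula of [2].

To define a spectrum in $V$, use the wave packets $L^{-1/2}\theta_Ve^{-i\omega s}$, where $L$ is the length of $V$. The occupation of such a packet exceeds its value in the observer's own vacuum by

$$
\nu_V(\omega)=\frac1{2\pi L}\iint_{V\times V}(1-R)\,\frac{\sin\omega(s-t)}{s-t}\,ds\,dt .
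$$

This is odd in $\omega$, so particles and antiparticles have the same spectrum. Their combined number below energy $E$ is

$$
N_V(E)\equiv\frac L\pi\int_0^E\nu_V\,d\omega=\frac1{2\pi^2}\iint_{V\times V}(1-R)\,\frac{1-\cos E(s-t)}{(s-t)^2}\,ds\,dt . \tag{8}
$$

For constant $\kappa$ we have $R=e^{-G(\kappa(s-t))}$, where

$$
G(u)=\ln\frac{\sinh(u/2)}{u/2}=\sum_{j\ge1}\ln\left(1+\frac{u^2}{4\pi^2j^2}\right). \tag{9}
$$

A Fourier transform gives $T=\tanh(\pi H/|\kappa|)$. The occupation number is therefore $\nu_\kappa(\omega)=(1+e^{2\pi\omega/|\kappa|})^{-1}$. We denote the thermal density below energy $E$ by

$$
F(\kappa,E)=\frac1\pi\int_0^E\nu_\kappa\,d\omega,\qquad F(\kappa,\infty)=c_0|\kappa|,\qquad c_0=\frac{\ln2}{2\pi^2}, \tag{10}
$$

with $F(0,E)=0$.

## 3. THERMAL BOUNDS FOR AN ARBITRARY OBSERVER

### 3.1. The Bounds

In this Section $\kappa$ need only be piecewise smooth, with $|\kappa|\le A$. Put

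$$
\bar\kappa=\frac1L\int_V\kappa\,ds,\qquad \kappa_{\rm rms}^2=\frac1L\int_V\kappa^2ds,\qquad \varepsilon=2+\frac2\pi\ln_+(2AL),
$$

where $\ln_+=\max(\ln,0)$. **For every such observer, every interval $V$ and every $E>0$,**

$$
c_0L|\bar\kappa|-\varepsilon\le N_V\le c_0L\kappa_{\rm rms}+\varepsilon, \tag{11}
$$

$$
-\varepsilon\le LF(\kappa_{\rm rms},E)-N_V(E)\le2c_0L(\kappa_{\rm rms}-|\bar\kappa|)+\varepsilon, \tag{12}
$$

$$
N_V-N_V(E)\ge L\left[c_0|\bar\kappa|-F(\bar\kappa,E)\right]-\varepsilon . \tag{13}
$$

Thus the number below any energy is at most thermal at temperature $\kappa_{\rm rms}/2\pi$. The number above any energy is at least thermal at temperature $|\bar\kappa|/2\pi$. The next three subsections prove these statements.

### 3.2. Reduction to Periodic Motion

We first show that motion outside $V$ has little effect:

$$
\frac1{2\pi^2}\int_Vds\int_{\mathbb R\setminus V}dt\,\frac{|1-R|}{(s-t)^2}\le\frac\varepsilon2 . \tag{14}
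$$

Take $V=[0,L]$ and $t<0$, and put $\ell=s-t$. On $[t,s]$ the function $\ln\varphi'$ differs from the mean of its two end values by at most $A\ell/2$. Hence $|\ln R|\le A\ell/2$. Splitting 1 into $e^{-A\ell}$ and $1-e^{-A\ell}$ gives

$$
\frac{|1-R|}{\ell^2}\le\frac{e^{-A\ell/2}-e^{-A\ell}}{\ell^2}+\left(\frac1\ell+\frac R\ell\right)\int_0^Ae^{-\lambda s}e^{\lambda t}\,d\lambda .
$$

The first term contributes at most $\int_0^\infty(e^{-A\ell/2}-e^{-A\ell})\,d\ell/\ell=\ln2$.

For the second we use Hilbert's inequality [14], which states that the kernel $1/(u+v)$ has norm $\pi$ on $L^2(0,\infty)$. It applies directly to $1/\ell$. It also applies to $R/\ell$, after the unitary change of variables $u=\varphi(s)-\varphi(0)$, $v=\varphi(0)-\varphi(t)$. The second term therefore contributes at most

$$
2\pi\int_0^A\left(\frac{\min(L,1/2\lambda)}{2\lambda}\right)^{1/2}d\lambda\le2\pi+\pi\ln_+(2AL).
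$$

The region $t>L$ obeys the same estimate. Since $\ln2+2\pi<\pi^2$, this proves (14).

Now replace $\kappa$ by the $L$-periodic extension of its restriction to $V$. This leaves $R$ unchanged on $V\times V$. Let $\langle\cdot\rangle$ denote the average over a period, and put $r(\ell)=\langle R(s,s+\ell)\rangle$. Define

$$
n=\frac1{\pi^2}\int_0^\infty\frac{1-r(\ell)}{\ell^2}\,d\ell,\qquad
n(E)=\frac1{\pi^2}\int_0^\infty\frac{1-r(\ell)}{\ell^2}(1-\cos E\ell)\,d\ell . \tag{15}
$$

Apply (14) to the original and the periodic motions. The quantities $N_V$, $N_V(E)$ and $N_V-N_V(E)$ then differ by at most $\varepsilon$ from $Ln$, $Ln(E)$ and $L(n-n(E))$ respectively. It is therefore enough to prove (11)–(13) for these periodic quantities with $\varepsilon=0$.

### 3.3. The Upper Bound

Fix $\ell>0$. For a function $f$ on $[0,\ell]$ with $|f|\le A$, define

$$
X[f]=\ln\left(\frac1\ell\int_0^\ell e^{\int_0^uf}du\right)-\frac12\int_0^\ell f .
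$$

Then $R(s,s+\ell)=e^{-X[\kappa(s+\cdot)]}$, and $X[\xi]=G(\ell\xi)$ for a constant $\xi$. The functional derivative of $X$ at the point $v$ is $p_f(v)-\frac12$, where

$$
\frac{p_f(v)}{1-p_f(v)}=\frac{\int_v^\ell\exp\left(\int_v^uf\right)du}{\int_0^v\exp\left(-\int_u^vf\right)du}. \tag{16}
$$

It follows that $p_f(v)$ increases when $f$ increases anywhere on $[0,\ell]$.

Join the constant $-A$ to $f$ through the truncations $f_\xi=\min(f,\xi)$, for $-A\le\xi\le A$. The function $\xi\mapsto X[f_\xi]$ is Lipschitz. Since $f_\xi\le\xi$, we have for almost every $\xi$

$$
\frac{d}{d\xi}X[f_\xi]=\int_{f(v)>\xi}\left(p_{f_\xi}(v)-\tfrac12\right)dv\le\int_{f(v)>\xi}\left(p_\xi(v)-\tfrac12\right)dv .
$$

Integration over $\xi$ gives

$$
X[f]\le G(A\ell)+\int_0^\ell g_v(f(v))\,dv,\qquad g_v(u)=\int_{-A}^u\left(p_\xi(v)-\tfrac12\right)d\xi . \tag{17}
$$

Equality holds for every constant $f$. Consequently

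$$
G(A\ell)+\int_0^\ell g_v(u)\,dv=G(\ell u).
$$

Put $f(v)=\kappa(s+v)$ in (17) and average over $s$. Periodicity gives $\langle g_v(\kappa(s+v))\rangle=\langle g_v(\kappa(s))\rangle$ for each $v$. Therefore

$$
\langle-\ln R(s,s+\ell)\rangle\le\langle G(\ell\kappa)\rangle\le G(\ell\kappa_{\rm rms}). \tag{18}
$$

The last step uses the concavity of $G(u)$ as a function of $u^2$, which is clear from (9). Jensen's inequality now yields

$$
r(\ell)\ge\frac{\kappa_{\rm rms}\ell/2}{\sinh(\kappa_{\rm rms}\ell/2)}\qquad\text{for every }\ell>0. \tag{19}
$$

The weights in (15) are non-negative, so

$$
n\le c_0\kappa_{\rm rms},\qquad n(E)\le F(\kappa_{\rm rms},E). \tag{20}
$$

Since $1-\cos E\ell\le2$, equation (19) also gives

$$
F(\kappa_{\rm rms},E)-n(E)\le2(c_0\kappa_{\rm rms}-n). \tag{21}
$$

If $f$ is not constant, (16) makes the derivative inequality strict whenever $\xi$ lies between the essential infimum and supremum of $f$. Both inequalities (20) are therefore strict unless $\kappa$ is constant.

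### 3.4. The Lower Bound

For positive operators which commute with translation by $L$, define the trace per unit length [15],

$$
\operatorname{tr}B=L^{-1}\operatorname{Tr}(\theta_VB\theta_V).
$$

Summing the squared Hilbert–Schmidt norms of the blocks $\theta_{V+jL}B\theta_V$ shows that $\operatorname{tr}B^\dagger B=\operatorname{tr}BB^\dagger$. For a non-negative function of $H$ we have $\operatorname{tr}g(H)=\int g(\omega)\,d\omega/2\pi$. Also $n=\operatorname{tr}\mathcal N$.

Let $\Pi$ project onto $|H|\le E$, and put $\Pi'=1-\Pi$. Equation (3) can be written as

$$
\mathcal N=\tfrac12\left[P^+(S-T)P^+-P^-(S-T)P^-\right].
$$

Both $\Pi$ and $S-T$ have finite $\operatorname{tr}B^\dagger B$, so we may use cyclicity. The kernel of $\Pi S$ is $(1-\cos E(s-t))\,S(s,t)$. Hence

$$
\operatorname{tr}(\Pi\mathcal N\Pi)=\tfrac12\operatorname{tr}\big(\Pi S(S-T)\big)=n(E),\qquad n-n(E)=\operatorname{tr}(\Pi'\mathcal N\Pi'). \tag{22}
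$$

When $\bar\kappa=0$, the required bounds follow from $\mathcal N\ge0$.

Suppose that $\bar\kappa\ne0$. Since $\varphi'(s+L)=e^{\bar\kappa L}\varphi'(s)$, we can add a constant to $\varphi$ so that $\varphi(s+L)=e^{\bar\kappa L}\varphi(s)$. Then $\bar\kappa\varphi>0$, and $\zeta=\bar\kappa^{-1}\ln(\bar\kappa\varphi)$ is increasing, with $\zeta(s+L)=\zeta(s)+L$. The unitary operator $(Uu)(s)=\sqrt{\zeta'(s)}\,u(\zeta(s))$ thus commutes with translation by $L$. Substituting $\varphi=e^{\bar\kappa\zeta}/\bar\kappa$ into (6) gives

$$
T=U\tanh(\pi H/|\bar\kappa|)\,U^\dagger,\qquad Z\equiv\tfrac12(1-|T|)=U\nu_{\bar\kappa}(|H|)\,U^\dagger .
$$

In particular $\operatorname{tr}Z=c_0|\bar\kappa|$. Now $Q\ge Z$ and $1-Q\ge Z$. Using (3) and (22),

$$
n-n(E)\ge\sum_\pm\operatorname{tr}(\Pi'P^\pm ZP^\pm\Pi')=\operatorname{tr}Z-\operatorname{tr}(\Pi Z\Pi).
$$

Put $\nu=\nu_{\bar\kappa}(E)$. From $Z\le\nu+(Z-\nu)_+$ we obtain

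$$
\operatorname{tr}(\Pi Z\Pi)\le\frac{\nu E}\pi+\frac1\pi\int_0^E(\nu_{\bar\kappa}-\nu)\,d\omega=F(\bar\kappa,E).
$$

This proves (13). Taking $E=0$ gives $n\ge c_0|\bar\kappa|$. Together with (20) and (21), this completes the proof of (11) and (12).

### 3.5. Optimality

For constant $\kappa$, all the bounds on $n$ and $n(E)$ are equalities. More is true: **among periodic motions with prescribed $\bar\kappa$ and $\kappa_{\rm rms}$, the infimum of $n$ is $c_0|\bar\kappa|$ and its supremum is $c_0\kappa_{\rm rms}$.**

For the supremum, let $\kappa$ equal $+\kappa_{\rm rms}$ and $-\kappa_{\rm rms}$ on two parts of the period, in the proportions which give the prescribed mean. Applying (11) to each part gives $n\ge c_0\kappa_{\rm rms}-2\varepsilon/L$. Now let $L\to\infty$.

For the infimum, take

$$
\kappa(s)=\bar\kappa+\sqrt{2(\kappa_{\rm rms}^2-\bar\kappa^2)}\,\cos js .
$$

As $j\to\infty$, the oscillating part of $\ln\varphi'$ tends uniformly to zero, so $r(\ell)\to e^{-G(\bar\kappa\ell)}$. Equation (19) bounds the integrand of $n$ above by a fixed integrable function. Fatou's lemma then gives $\limsup n\le c_0|\bar\kappa|$.

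The upper bound is stronger than energy conservation and the exclusion principle would suggest. For periodic motion the mean energy density is $\kappa_{\rm rms}^2/48\pi$ [16]. Filling the lowest particle and antiparticle levels with this energy would give $n=\kappa_{\rm rms}/(\pi\sqrt{24})$, about $1.85$ times our bound.

### 3.6. Fluctuations

The variance of the particle number in $V$ is $\operatorname{Tr}(QB(1-Q)B)$, with $B=P^+\theta_VP^+$ (see Section 3.4 of [1]). Since $0\le B\le1$, this is at most the mean $\operatorname{Tr}(QB)$. The same holds for antiparticles. The standard deviation of the total is therefore at most $\sqrt{2N_V}$, so the bounds also govern typical measurements when $N_V$ is large.

## 4. SPATIAL DISTRIBUTION OF MASSIVE PARTICLES

### 4.1. The Density Profile

Consider now flat space, with both spinor components included and $|a|\le A$. The redshifted mass is

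$$
M(\chi)=m\exp\tfrac12\left[\alpha(\tau+\chi)-\alpha(\tau-\chi)\right].
$$

Throughout this Section $C$ denotes an absolute constant, which may change from line to line. **At every point of $\Sigma_\tau$, with $M=M(\chi)$,**

$$
|n_m-n_0|\le\frac{CA}{\sqrt{\ln(A/M)}}\qquad\text{if }M\le e^{-4}A, \tag{23}
$$

$$
n_m\le\frac{CA^2}{M}\ln^2\left(2+\frac MA\right)\qquad\text{if }M\ge e^{-4}A. \tag{24}
$$

These extend to arbitrary motion, with error bounds, the step-shaped profile plotted for Rindler space in Fig. 7 of [1].

To prove them, fix $\chi$. The kernel (2) is unchanged if we rescale $x$ and $y$ so that $x'(\chi)=y'(\chi)=1$, and replace $m$ by $M$. Since $|a|\le A$,

$$
x'(\chi+\ell),\ \ y'(\chi+\ell),\ \ \frac{\Delta x}\ell,\ \ \frac{\Delta y}\ell,\ \ \frac w{M|\ell|},\ \ \frac{M(\chi+\ell)}M\ \in\ \left[e^{-A|\ell|},e^{A|\ell|}\right]. \tag{25}
$$

For a length $d\ge1/A$, let the subscripts "near" and "far" restrict the row norm at $\chi$ to $|\ell|\le d$ and $|\ell|>d$ respectively. From (4) and (25),

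$$
\|T\|_{\rm far}^2+b_\infty=b_d\le b_{1/A}\le CA\,h(M/eA). \tag{26}
$$

Let $S_*$ be the sign of the Hamiltonian (1) with a constant mass $M_*\ge0$. We show in the Appendix that, if $|M(\chi+\ell)-M_*|\le2(1+M_*|\ell|)/d$ for $|\ell|\le d$, then

$$
\|S-S_*\|_\chi^2\le\frac{C\ln^2(2+M_*d)}{d\,(1+M_*d)} . \tag{27}
$$

### 4.2. Large Redshifted Mass

Take $d=1/A$ and $M_*=M$. By (25) the estimate (27) applies, and its right side is bounded by that of (24).

The kernel of $S_*$ is (2) with $x=y=\chi$ and mass $M$. For $|\ell|\le d$, equation (25) shows that the prefactors and the argument $w$ in $T$ differ from those in $S_*$ by relative amounts at most $CA|\ell|$. The derivatives of $wK_1$ and $K_0$ with respect to $\ln w$ are $-w^2K_0$ and $-wK_1$. The mean value theorem therefore gives

$$
|T-S_*|\le CA\,e^{-M|\ell|/2e},\qquad \|T-S_*\|_{\rm near}^2\le CA^2/M .
$$

Since $h(w)\le C/w$, equation (26) bounds each of $\|T\|_{\rm far}^2$, $\|S_*\|_{\rm far}^2$ and $b_\infty$ by $CA^2/M$. Substitution into (5) proves (24).

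### 4.3. Small Redshifted Mass

Put $\Lambda=\ln(A/M)\ge4$ and $d=\Lambda/4A$. Write $S_0$, $T_0$ and $b_d^0$ for the massless quantities. For $|\ell|\le d$ we have $M(\chi+\ell)\le Ae^{-3\Lambda/4}\le1/d$, so (27) applies with $M_*=0$. We obtain

$$
\|S-S_0\|_\chi^2\le C/d,\qquad \|S_0\|_{\rm far}^2\le C/d,\qquad \|S_0-T_0\|_\chi^2\le CA .
$$

The second estimate is immediate from (6). The third uses $|1-R|\le CA|\ell|$ for $|\ell|\le1/A$, and (26) for larger $|\ell|$.

Next, $0\le1-wK_1(w)\le Cw$ and $0\le1-h(w)\le Cw$, while $K_0$ is decreasing and square integrable. With (25), these facts give

$$
\|T-T_0\|_{\rm near}^2\le C\left(M^2d\,e^{3Ad}+Me^{2Ad}\right)\le CAe^{-\Lambda/2},
$$

$$
|b_d-b_d^0|\le CA\,Md\,e^{Ad}\le CA\Lambda e^{-3\Lambda/4}. \tag{28}
$$

The two terms in the first line come from the diagonal and off-diagonal entries of (2).

In particular $\|S_0-T\|_\chi^2\le CA$. In (5), replace $S$ by $S_0$ and then drop $S_0$ from the far region. By the Cauchy–Schwarz inequality each step costs at most $C\sqrt{A/d}$. Using (26),

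$$
4n_m=\|S_0-T\|_{\rm near}^2+b_d+O\big(\sqrt{A/d}\big).
$$

The same formula holds for $m=0$. By (28), the explicit terms in the two formulae differ by at most $CAe^{-\Lambda/4}$. Since $\sqrt{A/d}=2A/\sqrt\Lambda$, this proves (23).

### 4.4. The Total Number

Let $\bar a_L$ and $a_{{\rm rms},L}$ be the mean and root-mean-square acceleration over the proper times $[\tau-L,\tau+L]$. Suppose that $\liminf_{L\to\infty}\bar a_L>0$; the opposite sign follows by reflection. Then $M(\pm L)=me^{\pm L\bar a_L}$.

By (24), the half-line $\chi>0$ contains finitely many particles. By (23), the massive and massless numbers in $-L<\chi<0$ differ by $O(\sqrt L)$. On this interval the two chiralities correspond to the proper times $[\tau,\tau+L]$ and $[\tau-L,\tau]$. Apply (11) to each and add, using the triangle and Cauchy–Schwarz inequalities. **For every $m>0$, the number $N$ of particles and antiparticles within radar distance $L$ satisfies**

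$$
\frac{\ln2}{\pi^2}\,L\,\bar a_L-O(\sqrt L)\le N\le\frac{\ln2}{\pi^2}\,L\,a_{{\rm rms},L}+O(\sqrt L). \tag{29}
$$

The mass enters only the error terms. The two bounds have the same leading term for the Rindler observer.

## 5. FURTHER EXAMPLES

The following examples concern massless fields.

### 5.1. Slowly Varying Acceleration

Let $\kappa(s)=q(s/L)$, with $q$ smooth and bounded, and take $V=[0,L]$. Divide $V$ into $j$ equal parts and apply (11) to each. Letting $L\to\infty$ and then $j\to\infty$ gives

$$
\frac{N_V}L\longrightarrow c_0\int_0^1|q(u)|\,du .
$$

Thus the instantaneous thermal count is asymptotically correct, even when the acceleration changes sign.

For the turnaround observer of [2], $a(s)=a_0\cosh^{-2}(s/\tau_c)$ with $a_0>0$. At $\tau=0$, the number of quanta of both chiralities within radar distance $u\tau_c$ is therefore asymptotic to $4c_0a_0\tau_c\tanh u$ as $\tau_c\to\infty$.

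### 5.2. Rapidly Varying Acceleration

Take $a(s)=a_0(1+\delta\cos\omega_0s)$ with $a_0>0$. Over whole periods, $\kappa_{\rm rms}-|\bar\kappa|\le a_0\delta^2/4$. By (20) and (21),

$$
0\le F(\kappa_{\rm rms},E)-n(E)\le\tfrac12\delta^2\,c_0a_0
$$

for all $E$ and all $\omega_0$. The cumulative spectrum is thermal to within a fraction $\delta^2/2$ of the total, even when the adiabatic parameter $|a'|/a^2$ of [4] is arbitrarily large.

More generally, $\kappa_{\rm rms}-|\bar\kappa|$ is at most the variance of $\kappa$ divided by $2|\bar\kappa|$. Equation (12) therefore answers the question of [2] for the volume-averaged spectrum: a small relative variance of the acceleration is sufficient in a large volume.

### 5.3. FRW Universes

Here $a(t)$ denotes the scale factor, defined for all $t$ and with $\dot a/a$ bounded. A comoving observer has $\varphi_\pm'=1/a$, so that $\kappa_\pm=-\dot a/a$. Let $t_\pm=\tau\pm L/2$. In the conformal vacuum, the number $N$ of quanta of both chiralities within radar distance $L/2$ satisfies

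$$
2c_0\left|\ln\frac{a(t_+)}{a(t_-)}\right|-2\varepsilon\le N\le2c_0\left(L\int_{t_-}^{t_+}\frac{\dot a^2}{a^2}\,dt\right)^{1/2}+2\varepsilon .
$$

Each e-fold of expansion thus contributes at least $\ln2/\pi^2$ quanta, up to the logarithmic error. In deSitter space the leading terms coincide, and give the Gibbons–Hawking value [17].

## 6. DISCUSSION

We have extended the particle count of [1] from uniform acceleration to arbitrary motion with bounded peeling functions. For massless fermions, uniform acceleration is extremal in two senses. To leading order in the volume it gives the fewest particles for a given change of rapidity, and the most for a given mean square acceleration. For massive fermions the same leading bounds apply on the horizon side of the observer, while the other side holds only finitely many particles.

Our results are confined to 1+1 dimensions without electromagnetic fields, and the massive case has been treated only in flat space. The leading coefficients in (11) are optimal, but we make no such claim for the error terms or for the rates in (23) and (24). An electric field would multiply $R$ by a phase. The positivity used in passing from (18) to (19) would then be lost, and a sharp upper bound would need a further idea.

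## APPENDIX: LOCALITY OF THE DIRAC SEA

We prove (27). Let $H_*$ be (1) with mass $M_*$. For real $\lambda\neq0$, put

$$
\mathcal G=(H-i\lambda)^{-1},\qquad \mathcal G_*=(H_*-i\lambda)^{-1},\qquad \mu=\sqrt{M_*^2+\lambda^2}.
$$

The kernel of $\mathcal G_*$ is obtained by applying $H_*+i\lambda$ to $e^{-\mu|\ell|}/2\mu$. It is bounded by $Ce^{-\mu|\ell|}$, so $\|\mathcal G_*\|_\chi\le C\mu^{-1/2}$.

Let $\eta(\chi+\ell)=(1-|\ell|/d)_+$, and put $W=i\sigma_3\eta'+\eta\,(M-M_*)\sigma_1$. Then

$$
(H_*-i\lambda)\,\eta\,\mathcal G=\eta-W\mathcal G .
$$

Since $\eta(\chi)=1$, the row of $\mathcal G-\mathcal G_*$ at $\chi$ equals that of $\mathcal G_*(\eta-1-W\mathcal G)$. We have $|\eta-1|\le|\ell|/d$, $|W|\le3(1+M_*|\ell|)/d$ and $\|\mathcal G\|\le1/|\lambda|$. Using $\mu\ge\max(M_*,|\lambda|)$,

$$
\|\mathcal G-\mathcal G_*\|_\chi\le\frac{C}{d\,|\lambda|\,\mu^{1/2}} . \tag{30}
$$

The spectral theorem gives

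$$
S=\frac2\pi\arctan\frac1{dH}+\frac1\pi\int_{|\lambda|>1/d}\mathcal G\,d\lambda ,
$$

with symmetric limits of integration, and similarly for $S_*$. By (30), the difference of the two integrals has row norm at most

$$
\frac C{\sqrt d}\int_1^\infty\frac{du}{u\,(M_*^2d^2+u^2)^{1/4}}\le\frac{C\ln(2+M_*d)}{\sqrt{d\,(1+M_*d)}} .
$$

Finally, $|\arctan(1/dE)|\le Cd^{-1}|E-i/d|^{-1}$ for real $E\neq0$. The two arctangent terms therefore have combined row norm at most $Cd^{-1}(\|\mathcal G\|_\chi+\|\mathcal G_*\|_\chi)$, evaluated at $\lambda=1/d$. By (30) this is at most $C/\sqrt{d(1+M_*d)}$. Adding the two estimates and squaring proves (27).

## REFERENCES

1. C. E. Dolby and S. F. Gull, *Radar time and a state-space based approach to quantum field theory in gravitational and electromagnetic backgrounds*, gr-qc/0207046.
2. C. E. Dolby, M. D. Goodsell and S. F. Gull, *The fermionic particle density of flat 1+1 dimensional spacetime seen by an arbitrarily moving observer*, gr-qc/0306094.
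3. W. G. Unruh, Phys. Rev. D **14** (1976), 870.
4. C. Barceló, S. Liberati, S. Sonego and M. Visser, *Minimal conditions for the existence of a Hawking-like flux*, arXiv:1011.5593.
5. D. Kothawala and T. Padmanabhan, *Response of Unruh-DeWitt detector with time-dependent acceleration*, arXiv:0911.1017.
6. C. Anastopoulos and N. Savvidou, *Real-time particle-detection probabilities in accelerated macroscopic detectors*, arXiv:1403.0884.
7. J. Doukas, S.-Y. Lin, B. L. Hu and R. B. Mann, *Unruh effect under non-equilibrium conditions*, arXiv:1307.4360.
8. V. I. Ritus, hep-th/9912004.
9. M. R. R. Good, E. Ievlev and Y. Zholdasbay, *Exact particle count from relativistic moving mirrors*, arXiv:2611.35394.
10. G. G. Lorentz, Amer. Math. Monthly **60** (1953), 176.
11. G. Lükő, Israel J. Math. **4** (1966), 23; P. Exner, E. M. Harrell and M. Loss, math-ph/0508060.
12. W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58** (1978), 273.
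13. J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Springer, 1987.
14. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, Cambridge University Press, 1952, Chapter IX.
15. M. F. Atiyah, Astérisque **32–33** (1976), 43.
16. S. A. Fulling and P. C. W. Davies, Proc. R. Soc. Lond. A **348** (1976), 393.
17. G. W. Gibbons and S. W. Hawking, Phys. Rev. D **15** (1977), 2738.
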